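\documentclass[a4paper]{jpconf}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{define}{Definition}

\DeclareMathOperator{\img}{im}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\veps}{\varepsilon}
\newcommand{\BBR}{\mathbb{R}}

\begin{document}

\title{Gardner's deformations of the Kaup--Newell system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Gardner deformation problem for the Kaup--Newell system, which was posed by Kiselev and Krutov. Up to affine changes of the unknowns, the deformations with a second-order extended equation form two explicit three-parameter families. These families contain rational deformations that generate all the conservation laws. On the other hand, a polynomial deformation of any degree and any differential order generates only the two linear conserved densities. We also find the adjoint hierarchy of a rational deformation and extend it to the hierarchy of the Heisenberg ferromagnet.
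\end{abstract}

\noindent%
This note answers a question raised by Kiselev and Krutov in~\cite{KK}. A Gardner deformation embeds an integrable system in a family of equations in conservation form, each of which is mapped back to the initial system by a differential substitution. Inverting that substitution in powers of the parameter, one gets conserved densities~\cite{MGK,Kuper}. It was proposed in~\cite{Kiselev,KK} to use the family for a second purpose. Its leading term at large values of the parameter, called the adjoint system, can be completed by dispersive terms to another integrable hierarchy, to which the procedure may be applied again.

The main result of~\cite{KK} is that the deformation~\cite{HKKW} of the Kaup--Boussinesq equation leads in this way to the Kaup--Newell system~\cite{KN},
\begin{equation}\label{KN}
\cE=\bigl\{U_t=(U_x+2U^2V)_x,\quad V_t=(-V_x+2UV^2)_x\bigr\}.
\end{equation}
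There the iteration stopped. A computer search found no deformation of~\eqref{KN} that is polynomial and scaling-homogeneous, with a contraction of degree at most~$5$ in the parameter and a second-order extended equation of degree at most~$10$. The authors conjectured that deformations of~\eqref{KN} exist outside the class of differential polynomials but not within it. They left open the problem of finding them and extending their adjoint systems. We know of no later solution.

We prove both parts of the conjecture. Theorem~\ref{ThClass} lists all deformations with a second-order extended equation, without assuming polynomiality or homogeneity. Theorem~\ref{ThPoly} treats polynomial deformations with no bound on degrees or orders. Proposition~\ref{PropAdj} performs the next step of the iteration.

Several ingredients are known. Riccati equations are a classical source of conserved densities~\cite{WSK}. They were used systematically to construct Miura maps by Tsuchida~\cite{TsMiura}, and Gardner deformations of other systems in~\cite{KK2012,KK2015}. The two maps~\eqref{mpm} below make up a B\"acklund transformation which is known as a flow of the Kaup--Newell lattice, see~\cite{TsDiscr} and~\cite[\S4.14]{KMW}. Lemmas~\ref{LInf} and~\ref{LEig} use the order reduction and formal diagonalization of the symmetry approach~\cite{MSY}, and Lemma~\ref{LHier} recovers familiar properties of the Kaup--Newell hierarchy in the form we need. What we add is the passage to Gardner's form by projections of a quadric, the proof that nothing else occurs, the obstruction to polynomiality, and the adjoint hierarchy.

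\centerline{\rule{1in}{0.7pt}}

\noindent%
We write $D$ for the total $x$-derivative, $U_j=D^jU$, $V_j=D^jV$, and $w=UV$. The right-hand side of~\eqref{KN} is~$F$, the derivative by virtue of~\eqref{KN} is~$D_t$, and $X_*$ is the linearization of~$X$. The weights are $[U]=[V]=\tfrac12$ and $[D]=1$. The unknowns in an extended equation are $u,v$.

Fix an open box in a space of finite jets. Let $\cA$ be the algebra of analytic functions of finitely many jet variables over that box, with no explicit dependence on $x$ or~$t$. Let $\cP\subset\cA$ be the differential polynomials. A \emph{formal substitution} is an element of $\cA[[\veps]]^2$ that is the identity at $\veps=0$. Formal substitutions form a group under composition. The order of a series is the supremum of the differential orders of its coefficients. A conservation law is a conserved density in~$\cA$ taken modulo $\BBR+\img D$.

\begin{define}[cf.~\cite{KK,MGK}]
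A \emph{Gardner deformation} of $\cE$ consists of an extended equation $\cE_\veps=\{(u,v)_t=DJ\}$, where $J\in\cA[[\veps]]^2$, and a formal substitution $\gm_\veps\colon\cE_\veps\to\cE$, the Miura contraction. Both $J$ and $\gm_\veps$ must have finite order. The deformation is of \emph{second order} if $J$ has order one; this puts no bound on the order of~$\gm_\veps$. It is \emph{polynomial} (\emph{rational}) if $\gm_\veps$ is a polynomial (rational) function of the jet variables with coefficients in $\BBR[[\veps]]$.
\end{define}

Deformations that are analytic at $\veps=0$ are included through their Taylor series. The contraction determines $\cE_\veps$. The Taylor coefficients of $\gm_\veps^{-1}$ are conserved densities of~$\cE$, and we say that the deformation \emph{generates} the conservation laws in their linear span. Two deformations are \emph{equivalent} if they differ by an affine change of $(u,v)$ over $\BBR[[\veps]]$ which is the identity at $\veps=0$. Equivalent deformations generate the same conservation laws.

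\begin{example}\label{ExTriv}
The invertible change $U=u+\veps^2v_x$, $V=v$ is a polynomial Gardner deformation. It generates only $U$ and~$V$, and its extended equation $u_t=u_{xx}+2\veps^2v_{xxx}+\cdots$ has order three. So the second-order bound used in~\cite{KK} is a hypothesis rather than a consequence of the definition. A no-go theorem for arbitrary orders has to allow for trivial examples of this kind.
\end{example}

\begin{example}\label{ExQuadric}
Let $c$ be a parameter. For two unknowns $p$ and $g$ put
\[
h=pg,\qquad q=g+cpg^2,\qquad U=p,\qquad V=q-cg_x,
\]
so that $w=h+ch^2-cpg_x$. Consider the system
\[
p_t=D(p_x+2wp),\qquad g_t=-g_{xx}+2wg_x+2gh_x .
\]
The Leibniz rule gives $h_t=D(gp_x-pg_x+2wh+h^2)$. Since $\mathrm{d}q=(1+2ch)\,\mathrm{d}g+cg^2\,\mathrm{d}p$, we also have
\[
q_t+q_{xx}-2(wq)_x=2cg_xh_x+2cg(gp_x)_x+2g\bigl((1+2ch)h_x-w_x\bigr)=2c(gh_x)_x .
\]
Hence $V_t=q_t-cg_{xt}=D(-V_x+2wV)$, that is, $(U,V)$ solves~\eqref{KN}. The identities
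\[
p^2g_x=ph_x-hp_x,\qquad gh_x-pqg_x=qh_x-hq_x,\qquad gp_x-(1+2ch)pg_x=qp_x-pq_x
\]
bring the three conservation laws to the form
\begin{equation}\label{quad}
\begin{aligned}
p_t&=DJ_p, & J_p&=(1+2ch)p_x-2cph_x+2p^2q,\\
q_t&=DJ_q, & J_q&=-(1+2ch)q_x+2cqh_x+2pq^2,\\
h_t&=DJ_h, & J_h&=qp_x-pq_x+2pqh+h^2.
\end{aligned}
\end{equation}
This is an evolution system on the quadric $pq=h+ch^2$. It is invariant under the reflection $(p,q,h,x,t)\mapsto(q,p,h,-x,-t)$, and $\cE$ is invariant under $(U,V,x,t)\mapsto(V,U,-x,-t)$. We thus obtain two maps from~\eqref{quad} to~$\cE$:
\begin{equation}\label{mpm}
\gm^+\colon (U,V)=(p,\ q-cg_x),\qquad \gm^-\colon (U,V)=(p+cf_x,\ q),
\end{equation}
where $g=q/(1+ch)$ and $f=p/(1+ch)$.

To invert $\gm^+$, we solve the Riccati equation $V=g-cg_x+cUg^2$. This gives $g=\sum_{j\geqslant0}c^jg_j$ and $h=\sum_{j\geqslant0}c^jh_j$ with
\begin{equation}\label{rec}
g_0=V,\qquad g_{j+1}=Dg_j-U\sum_{i=0}^jg_ig_{j-i},\qquad h_j=Ug_j .
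\end{equation}
By~\eqref{quad}, all the $h_j$ are conserved on~$\cE$. By induction, every monomial of $h_j$ has $i$ factors of type~$U$, $i$ factors of type~$V$, and $j+1-i$ derivatives in total, for some $1\leqslant i\leqslant j+1$. The part with $i=1$ is $UV_j$. The part with $i=j+1$ is $(-1)^jC_jw^{j+1}$, where $C_j=\frac1{j+1}\binom{2j}{j}$ is the Catalan number.
\end{example}

\begin{example}\label{ExFamily}
All three coordinates on the quadric are conserved densities, so a linear projection of the quadric to a plane keeps the conservation form. For $a,b,c\in\veps\BBR[[\veps]]$ put $u=p+ah$ and $v=q+bh$. The equation of the quadric becomes $(c-ab)h^2+(1+bu+av)h=uv$, whence
\begin{equation}\label{proj}
\begin{gathered}
p=u-ah,\qquad q=v-bh,\qquad h=\frac{2uv}{1+bu+av+\sqrt\Delta},\\
\Delta=(1+bu+av)^2+4(c-ab)uv.
\end{gathered}
\end{equation}
Substituting~\eqref{proj} in~\eqref{mpm}, we get two second-order Gardner deformations $\gm^\pm_{a,b,c}$ with the common extended equation
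\begin{equation}\label{ext}
u_t=D(J_p+aJ_h),\qquad v_t=D(J_q+bJ_h).
\end{equation}
The inverse of $\gm^+_{a,b,c}$ is
\begin{equation}\label{inv}
u=U+a\sum_{j\geqslant0}c^jh_j,\qquad v=V+b\sum_{j\geqslant0}c^jh_j+D\sum_{j\geqslant0}c^{j+1}g_j .
\end{equation}
In particular, $a=b=\veps$ and $c=\veps^2$ give the rational contraction
\begin{equation}\label{rat}
U=\frac{u(1+\veps u)}{1+\veps(u+v)},\qquad
V=\frac{v(1+\veps v)}{1+\veps(u+v)}-\veps^2\Bigl(\frac{v}{1+\veps u}\Bigr)_x ,
\end{equation}
for which $u=U+\sum_j\veps^{2j+1}h_j$. It is homogeneous for the weight $[\veps]=-\tfrac12$ chosen in~\cite{KK}.
\end{example}

We can now state the main results.

\begin{theorem}\label{ThClass}
Every second-order Gardner deformation of the Kaup--Newell system is equivalent to $\gm^+_{a,b,c}$ or $\gm^-_{a,b,c}$. The series $a,b,c\in\veps\BBR[[\veps]]$ are unique, and so is the sign if $c\neq0$. Moreover\textup{:}
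\begin{enumerate}
\item the deformation generates all conservation laws of $\cE$ if $c\ne0$ and $(a,b)\neq(0,0)$, and otherwise it generates at most the span of $U$, $V$, and $UV$\textup{;}
\item it is rational if and only if $c=ab$\textup{;}
\item it is polynomial if and only if $a=b=c=0$, that is, if it is equivalent to the identity.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{ThPoly}
A polynomial Gardner deformation of the Kaup--Newell system generates only the linear combinations of $U$ and~$V$, whatever the degrees and differential orders of $\gm_\veps$ and~$\cE_\veps$.
\end{theorem}

The proofs rest on three lemmas. For $n\geqslant1$ define
\[
k_n=(k_n^1,k_n^2)=(-1)^{n-1}\Bigl(\frac{\delta h_{n-1}}{\delta V},\frac{\delta h_{n-1}}{\delta U}\Bigr),\qquad K_n=Dk_n .
\]
Since $h_1=UV_x-w^2$, we have $K_2=F$. So $\cE$ is Hamiltonian with respect to the operator $\left(\begin{smallmatrix}0&D\\ D&0\end{smallmatrix}\right)$, and therefore $D(\delta\rho/\delta V,\delta\rho/\delta U)$ is a symmetry for every conserved density~$\rho$, see~\cite[Ch.~7]{Olver}. In particular, the $K_n$ are symmetries; they form the Kaup--Newell hierarchy. The description of $h_j$ above shows that
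\begin{equation}\label{Klin}
K_n=\bigl(U_n,(-1)^{n-1}V_n\bigr)+\text{nonlinear terms of order less than }n .
\end{equation}

For $X=(X^1,X^2)\in\cA^2$ put
\[
\cL X=D_tX-F_*X=D_tX-D\bigl(DX^1+4wX^1+2U^2X^2,\ -DX^2+4wX^2+2V^2X^1\bigr).
\]
Call $X$ \emph{admissible} if $\cL X=D\bigl(\gamma^1(U,V,V_x),\gamma^2(U,V,U_x)\bigr)$ for some $\gamma^1,\gamma^2\in\cA$. Symmetries are admissible. The field $Z=(0,V_x)$ is admissible but is not a symmetry, because $\cL Z=D(-2U^2V_x,\,2V^2U_x)$.

\begin{lemma}\label{LInf}
Every admissible field is a linear combination of the fields $K_n$, the field~$Z$, and a field whose components lie in the span of $1,U,V,UV$.
\end{lemma}

\begin{proof}
Let $X$ be admissible of order $n\geqslant1$. Write $X_*=\sum_{j=0}^nX_jD^j$ and $F_*=\sigma D^2+F_1D+F_0$, where $\sigma=\diag(1,-1)$. Up to an operator of order at most one, $(\cL X)_*$ equals $D_t(X_*)+[X_*,F_*]$. Its coefficient of $D^{j+2}$, $j\geqslant0$, is therefore
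\[
E_j=[X_j,\sigma]+[X_{j+1},F_1]-2\sigma D(X_{j+1})+\cdots,
\]
where the omitted terms are linear over $\cP$ in the $X_i$ with $i\geqslant j+2$ and their total derivatives. By admissibility, $E_j=0$ for $j\geqslant1$ and the diagonal of $E_0$ vanishes.

For $j\geqslant1$, the off-diagonal part of $E_j$ expresses the off-diagonal part of $X_j$ through the $X_i$ with $i>j$. The diagonal of $E_{j-1}$ then does the same for the total derivative of the diagonal of~$X_j$. At $j=n$ we find that $X_n=\diag(\alpha,\beta)$ is constant. Next, $D\phi\in\cP$ implies $\phi\in\cP$, as one sees by descending on $i$ in the identity $\partial\phi/\partial U_i=\partial(D\phi)/\partial U_{i+1}-D(\partial\phi/\partial U_{i+1})$ and its analogue for~$V$. So $X_n,\dots,X_1$ are polynomial, and $X=Y(U,V)+X'$ with $X'\in\cP^2$.

Subtracting $\alpha K_n$, we may assume that $\alpha=0$. If $n=1$, subtraction of $\beta Z$ lowers the order. If $n\geqslant2$, we claim that $\beta=0$, so the order has been lowered already.

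Take the terms of $(\cL X)^1$ that contain $n+1$ derivatives in total. The field $Y$ does not contribute to them, since $n+1\geqslant3$. By admissibility their sum is $D(\phi(U,V)V_x^n)$ for a polynomial~$\phi$, so each of them has at least two factors of type~$V$. Thus the terms with two factors of type $U$ and one of type $V$ must cancel. Because $X_n=\diag(0,\beta)$, this means that
\[
(D_t^0-D^2)T=2\beta D(U^2V_n).
\]
Here $T$ is the part of the first component of $X'$ with $n-1$ derivatives, two factors of type~$U$, and one of type~$V$, and $D_t^0$ is the derivative along $U_t=U_{xx}$, $V_t=-V_{xx}$. On the solution $U=\mathrm{e}^{x+t}$, $V=\mathrm{e}^{-x-t}$ of that linear system, $T$ is a constant multiple of $\mathrm{e}^{x+t}$. The left-hand side then vanishes, while the right-hand side is $2(-1)^n\beta \mathrm{e}^{x+t}$. Hence $\beta=0$.

By induction we reach an admissible field of order zero. Each of its components $y(U,V)$ is a conserved density. Modulo $\img D$, the expression $D_ty$ equals $-y_{UU}U_x^2+y_{VV}V_x^2$ plus terms linear in $U_x,V_x$. A total derivative of order one is linear in $U_x,V_x$. So $y_{UU}=y_{VV}=0$, as required.
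\end{proof}

\begin{lemma}\label{LHier}
\textup{(a)} For $n\geqslant1$, every polynomial symmetry of weight $n+\frac12$ is a multiple of~$K_n$. The fields $K_n$ commute.

\textup{(b)} The densities $U,V,h_0,h_1,\dots$ form a basis of the conservation laws of~$\cE$. They are conserved by every flow~$K_n$.
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{LInf} by comparing weights, since $Z$ is not a symmetry. The commutator of $K_m$ and $K_n$ has weight $m+n+\frac12$ and no linear part, so it vanishes.

Let $\rho$ be a conserved density. By Lemma~\ref{LInf}, after subtracting a combination of the $h_j$ we have $D(\delta\rho/\delta V,\delta\rho/\delta U)=\beta Z+Y(U,V)$. The components of $Y$ are total derivatives of order zero, so $Y=0$. Then $\beta=0$, again because $Z$ is not a symmetry. The variational derivatives of $\rho$ are thus constant, and $\rho$ is a combination of $U$ and $V$ modulo $\BBR+\img D$. Linear independence follows by setting all derivatives to zero, which sends $h_j$ to $(-1)^jC_jw^{j+1}$.

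Finally, the derivative of $h_j$ along $K_n$ is the density of a Poisson bracket, with Hamiltonian field $\pm[K_n,K_{j+1}]=0$. Its variational derivatives are therefore constant. As its weight is at least~$2$, it lies in $\img D$.
\end{proof}

The next lemma is obvious if the leading matrix of $(\gm_\veps)_*$ is invertible. We need it without that assumption.

\begin{lemma}\label{LEig}
For every second-order Gardner deformation, the matrix $\Lambda=\partial J/\partial(u_x,v_x)$ has trace $0$ and determinant~$-1$.
\end{lemma}

\begin{proof}
We use pseudodifferential operators over the field of fractions $\mathbb{F}$ of $\cA[[\veps]]$. A subscript $t$ denotes differentiation of coefficients along~$\cE_\veps$. For a row $r$ of two operators put $\nabla r=r_t+r\,(DJ)_*$. Let $M^1,M^2$ be the rows of $(\gm_\veps)_*=(M_{ij})$, and let $F_{ij}$ be the entries of $F_*$ evaluated at~$\gm_\veps$. Linearizing the identity $(\gm_\veps)_t=F(\gm_\veps)$, we get $\nabla M^i=F_{i1}M^1+F_{i2}M^2$.

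The equation
\[
F_{22}\Pi-\Pi F_{11}+F_{21}-\Pi_t-\Pi F_{12}\Pi=0
\]
has a solution $\Pi=\sum_{j\geqslant1}\Pi_jD^{-j}$. Indeed, the coefficient of $D^{2-j}$ in it is $-2\Pi_j$ plus an expression in $\Pi_1,\dots,\Pi_{j-1}$. The row $r=M^2-\Pi M^1$ then satisfies
\begin{equation}\label{row}
\nabla r=(F_{22}-\Pi F_{12})\,r=(-D^2+\cdots)\,r .
\end{equation}

Suppose that $r=0$. The $M_{ij}$ are differential operators and $M_{11}\ne0$. By the Ore property of $\mathbb{F}[D]$, there are differential operators $L_1$ and $L_2\neq0$ with $L_2M_{21}=L_1M_{11}$. Then $L_2\Pi=L_1$, so $L_2M^2=L_1M^1$. Multiply on the left by an element of~$\mathbb{F}$ so that the coefficients of $L_1$ and $L_2$ lie in $\cA[[\veps]]$ and are not all divisible by~$\veps$. At $\veps=0$ we get $(0,L_2)=(L_1,0)$, a contradiction.

So $r$ has a nonzero leading coefficient~$\lambda$, and~\eqref{row} gives $\lambda\Lambda=-\lambda$. Exchanging the roles of the two rows, we see that $+1$ is also an eigenvalue of~$\Lambda$.
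\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThPoly}]
The Taylor coefficients of $\gm_\veps^{-1}$ are polynomial conserved densities. By Lemma~\ref{LHier}(b), after passing to an equivalent deformation, which is still polynomial, we have
\[
u\equiv U+\sum_ja_jh_j,\qquad v\equiv V+\sum_jb_jh_j\pmod{\img D}.
\]
Here $a_j,b_j\in\veps\BBR[[\veps]]$, and the sums are finite at each power of~$\veps$. We must show that all $a_j$ and $b_j$ vanish.

Set all derivatives to zero; this operation respects composition of substitutions. We find that the map
\[
u=U+\phi(UV),\qquad v=V+\psi(UV),\qquad (\phi,\psi)(w)=\sum_j(-1)^jC_j\,(a_j,b_j)\,w^{j+1},
\]
has an inverse $U=P(u,v)$, $V=Q(u,v)$ which is polynomial over $\BBR[[\veps]]$. Consider the polynomials
\[
R=PQ,\qquad \Phi=u-P=\phi(R),\qquad \Psi=v-Q=\psi(R)
\]
over an algebraic closure of $\BBR((\veps))$. By the chain rule, the Jacobian $\{\cdot,\cdot\}$ of any two of them with respect to $(u,v)$ vanishes.

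We first show that $P$ and $Q$ are coprime. Since $\{\Phi,R\}=0$, there is a nontrivial polynomial relation between $\Phi$ and~$R$, and we may assume that it is not divisible by~$R$. Hence $\Phi$ takes finitely many values on the curve $R=0$. The same holds for~$\Psi$. At a common zero of $P$ and $Q$ we have $R=0$ and $(u,v)=(\Phi,\Psi)$. So there are finitely many common zeros, and $P$ and $Q$ have no common factor.

Now
\[
0=\{PQ,\Phi\}=Q\{u-\Phi,\Phi\}+P\{v-\Psi,\Phi\}=Q\Phi_v-P\Phi_u .
\]
Therefore $P$ divides $\Phi_v=-P_v$. Comparing degrees, we get $\Phi_v=0$, and then $\Phi_u=0$. So $\phi$ is constant, and $\phi(0)=0$ gives $\phi=0$. In the same way $\psi=0$. Since $C_j\neq0$, all $a_j$ and $b_j$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThClass}]
\emph{Step 1: formal symmetries.} For $\tau(s)=\sum_{n\geqslant1}\tau_ns^n\in\veps\,\BBR[s][[\veps]]$, let $\gs_\tau$ be the formal substitution obtained by exponentiating the evolutionary field $\sum_n\tau_nK_n$. By Lemma~\ref{LHier}(a) it preserves every flow~$K_n$, in particular~$\cE$. By~\eqref{Klin}, its linear part is $\bigl(\mathrm{e}^{\tau(D)}U,\ \mathrm{e}^{-\tau(-D)}V\bigr)$.

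Regard $c$ for a moment as an indeterminate of weight~$-1$. The substitution $\gm^-\circ(\gm^+)^{-1}$ is homogeneous, has polynomial Taylor coefficients, and preserves~$\cE$. So the coefficient of $c^n$ in its logarithm is a symmetry of weight $n+\frac12$, hence a multiple of~$K_n$. Comparing linear parts, we obtain
\begin{equation}\label{BT}
\gm^-=\gs_\tau\circ\gm^+\qquad\text{for }\ \mathrm{e}^{\tau(s)}=1+cs .
\end{equation}

\emph{Step 2: classification modulo formal symmetries.} For $\xi=(\xi_1,\dots,\xi_8,c)\in(\veps\BBR[[\veps]])^9$ let $\nu_\xi$ be the formal substitution
\[
u=p+\xi_1+\xi_2p+\xi_3q+\xi_4h,\qquad v=q+\xi_5+\xi_6p+\xi_7q+\xi_8h,
\]
where $p=U$, $q=V+cg_x$, and $g,h$ are given by~\eqref{rec}. The $\nu_\xi$ are exactly the inverses of the contractions equivalent to some~$\gm^+_{a,b,c}$.

Let $\gm_\veps$ be any second-order deformation, with flux~$J$, and put $\nu=\gm_\veps^{-1}$. We claim that $\nu=\nu_\xi\circ\gs_{-\tau}$ for some $\xi$ and~$\tau$. Suppose that
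\[
\nu=\nu'+\veps^jX+O(\veps^{j+1}),\qquad \nu'=\nu_\xi\circ\gs_{-\tau},
\]
for some $j\geqslant1$; for $j=1$ this holds with $\xi=0$ and $\tau=0$. Let $J'$ be the flux of the deformation~$\nu_\xi^{-1}$. Then $D_t\nu=(DJ)(\nu)$ and $D_t\nu'=(DJ')(\nu')$. Subtracting these equations, we get
\[
DJ-DJ'=\veps^j\cL X+O(\veps^{j+1}).
\]
So $\cL X=D\gamma$, where $\gamma$ is the coefficient of $\veps^j$ in $J-J'$ and has order at most one.

The leading matrices satisfy $\Lambda-\Lambda'=\veps^j\Gamma+O(\veps^{j+1})$ with $\Gamma=\partial\gamma/\partial(U_x,V_x)$, and both equal $\sigma$ at $\veps=0$. By Lemma~\ref{LEig} they have the same trace and determinant. At order $\veps^j$ this gives $\Gamma_{11}+\Gamma_{22}=0$ and $\Gamma_{22}-\Gamma_{11}=0$. Thus the diagonal of $\Gamma$ vanishes, which means that $X$ is admissible.

Adding $\veps^j$ to $\tau_n$, to $c$, or to one of $\xi_1,\dots,\xi_8$ changes $\nu'$, modulo $\veps^{j+1}$, by $\veps^j$ times a field. That field is, respectively, $-K_n$, $Z$, or one of the eight fields with a single nonzero component $1$, $U$, $V$, or~$UV$. By Lemma~\ref{LInf}, finitely many such corrections absorb~$X$. The process converges $\veps$-adically, which proves the claim.

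\emph{Step 3: finiteness of the order.} Up to equivalence, we now have $\gm_\veps=\gs_\tau\circ\gm^+_{a,b,c}$. The point change from $(u,v)$ to $(p,q)$ does not raise orders, so $\gs_\tau\circ\gm^+_{0,0,c}$ has finite order. Its Taylor coefficients are polynomial, and its linear part is
\[
\bigl(\mathrm{e}^{\tau(D)}p,\ \mathrm{e}^{-\tau(-D)}(1-cD)q\bigr).
\]
Hence $A(s)=\mathrm{e}^{\tau(s)}$ and $B(s)=\mathrm{e}^{-\tau(s)}(1+cs)$ are polynomials in $s$ over the integral domain $\BBR[[\veps]]$. They satisfy $AB=1+cs$ and $A(0)=B(0)=1$. So either $A=1$ and $\gm_\veps=\gm^+_{a,b,c}$, or $B=1$ and, by~\eqref{BT}, $\gm_\veps=\gm^-_{a,b,c}$.

With all derivatives set to zero, the inverse of $\gm^\pm_{a,b,c}$ is $(U+aw,\,V+bw)+O(w^2)$. This determines the affine change and then $a$ and~$b$. The linear part of the contraction determines $c$ and, if $c\ne0$, the sign.

\emph{Step 4: properties} (i)--(iii). By the reflection, it suffices to treat~$\gm^+_{a,b,c}$. Suppose that $a$ and $c$ are nonzero and vanish at $\veps=0$ to orders $l$ and~$m$. The coefficient of $\veps^{l+jm}$ in the series~\eqref{inv} for $u$ is a nonzero multiple of $h_j$ plus a combination of $h_0,\dots,h_{j-1}$. By Lemma~\ref{LHier}(b), all conservation laws are generated. If $b$ and $c$ are nonzero, use $v$ instead. The remaining cases of (i) are clear from~\eqref{inv}.

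If $c=ab$, then~\eqref{proj} is rational. Conversely, let the contraction be rational, with $(a,b,c)\ne0$. Then $\sqrt\Delta$ is rational. For $(a,b)\neq(0,0)$ this is seen from the derivative-free terms $u-ah$ and $v-bh$, and for $a=b=0$ from the coefficient $-c/\sqrt\Delta$ of $v_x$ in~$V$. So $\Delta$ is the square of a polynomial of degree at most one. Its constant and linear terms show that this polynomial is $\pm(1+bu+av)$. Hence $c=ab$, which proves~(ii).

If the deformation is polynomial, then $a=b=0$ by Theorem~\ref{ThPoly} and~\eqref{inv}, and $c=0$ by~(ii). This proves~(iii).
\end{proof}

We return to the iteration of~\cite{KK}. When an extended equation is rational in~$\veps$, we define its \emph{adjoint} system by the coefficient of the highest power of $\veps$ in its Laurent expansion at $\veps=\infty$. For polynomial extensions this is the definition of~\cite{KK}. Put $N_n=\binom{2n-2}{n-1}$.

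\begin{prop}\label{PropAdj}
Each contraction $\gm^\pm_{a,b,c}$ gives a Gardner deformation of every flow~$K_n$. For the rational contraction~\eqref{rat}, the adjoint hierarchy is
\begin{equation}\label{adj}
u_{t_n}=N_n(W^{n-1}u)_x,\qquad v_{t_n}=N_n(W^{n-1}v)_x,\qquad W=\frac{vu_x-uv_x}{u+v}.
\end{equation}
In the coordinates $y=u^2/(u+v)$ and $\theta=v/u$, it is the value at $\kappa=0$ of the hierarchy
\begin{equation}\label{heis}
y_{t_n}=\kappa^{n-1}Dk_n^1(y,-\theta_x/\kappa),\qquad
\theta_{t_n}=-\kappa^{n}k_n^2(y,-\theta_x/\kappa).
\end{equation}
The flows~\eqref{heis} are polynomial in $\kappa$ and commute. For $\kappa\ne0$ they are dispersive and have infinitely many common conservation laws, and the second flow is the Heisenberg ferromagnet equation~\textup{\cite{Takh},}
\[
S_t=[S,S_{xx}],\qquad
S=\begin{pmatrix}y\theta+\kappa/2&y\\-y\theta^2-\kappa\theta&-y\theta-\kappa/2\end{pmatrix},\qquad S^2=\frac{\kappa^2}{4}\,\mathbf{1}.
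\]
\end{prop}

\begin{proof}
By~\eqref{BT}, the pull-backs of $K_n$ under $\gm^+$ and $\gm^-$ coincide. We have $p=U$ for the first map and $q=V$ for the second. So the common pull-back is
\begin{equation}\label{lift}
p_{t_n}=Dk_n^1(p,\,q-cg_x),\qquad q_{t_n}=Dk_n^2(p+cf_x,\,q),\qquad (1+2ch)h_{t_n}=qp_{t_n}+pq_{t_n}.
\end{equation}
It has finite order, and $h_{t_n}\in\img D$ by Lemma~\ref{LHier}(b). This proves the first claim.

Now let $a=b=\veps$ and $c=\veps^2$, and put $z=\veps h$. Then $g=v/(1+\veps u)$ and $f=u/(1+\veps v)$. The functions $p,q,z,\veps g,\veps f$ are regular at $\veps=\infty$, where
\[
(p,q,z)=\frac{(u^2,v^2,uv)}{u+v},\qquad \veps g=\frac vu,\qquad \veps f=\frac uv .
\]
Hence $p(q-cg_x)$ and $(p+cf_x)q$ both equal $\veps W+O(1)$. By the description of~$h_{n-1}$, the pair $k_n$ equals $N_nw^{n-1}(U,V)$ plus monomials with fewer factors of each type. So the coefficients of the top power $\veps^{n-1}$ in $p_{t_n}$ and $q_{t_n}$ are $N_n(W^{n-1}p)_x$ and $N_n(W^{n-1}q)_x$. The last equation in~\eqref{lift} reads $(2z+\veps^{-1})z_{t_n}=qp_{t_n}+pq_{t_n}$. Since $pq=z^2$ at $\veps=\infty$, the top coefficient of $z_{t_n}$ is $N_n(W^{n-1}z)_x$. With $u=p+z$ and $v=q+z$ we obtain~\eqref{adj}.

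In the coordinates $(y,\theta)$ we have $W=-y\theta_x$, and~\eqref{adj} becomes
\[
y_{t_n}=N_n(W^{n-1}y)_x,\qquad \theta_{t_n}=N_nW^{n-1}\theta_x .
\]
The same description of $k_n$ shows that~\eqref{heis} is polynomial in $\kappa$ and reduces to these flows at $\kappa=0$. Its linear terms are $\kappa^{n-1}D^ny$ and $(-\kappa)^{n-1}D^n\theta$.

For $\kappa\neq0$, the substitution $U=y$, $V=-\theta_x/\kappa$ maps~\eqref{heis} to~$K_n$. So the commutator of two flows has zero $y$-component and constant $\theta$-component. The constant is zero, because no flow has a constant term. The pull-backs of the $h_j$ are conserved, and they are independent because their quadratic parts are nonzero multiples of $yD^{j+1}\theta$.

The second flow is
\[
y_t=(\kappa y_x-2y^2\theta_x)_x,\qquad \theta_t=-\kappa\theta_{xx}-2y\theta_x^2 .
\]
It implies $(y\theta)_t=\bigl(\kappa(\theta y_x-y\theta_x)-2y^2\theta\theta_x\bigr)_x$. The equations for $y\theta$ and $y$ form the first row of $S_t=D[S,S_x]$. The second row follows, since both sides are traceless and orthogonal to $S$ with respect to the trace form.
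\end{proof}

Links between derivative Schr\"odinger equations and the Heisenberg model are classical, see e.\,g.~\cite{WS}. Proposition~\ref{PropAdj} shows that the Gardner scheme itself produces one: the adjoint system is the equation $S_t=[S,S_{xx}]$ on the cone $S^2=0$, and dispersion is restored by smoothing the cone to a quadric.

\medskip
We conclude that the iteration of~\cite{KK} continues past the Kaup--Newell system once rational contractions are allowed. The graph of integrable systems proposed there contains the path
\[
\text{Kaup--Boussinesq}\ \longrightarrow\ \text{Kaup--Newell}\ \longrightarrow\ \text{Heisenberg}.
\]
By Theorem~\ref{ThPoly}, no enlargement of the polynomial Ansatz could have produced the conserved densities of~\eqref{KN}.

Two questions are not addressed here. One is to classify the non-polynomial deformations whose extended equation has order greater than two. The other is whether~\eqref{adj} has dispersive extensions other than~\eqref{heis}, which would give further edges leaving the Kaup--Newell vertex.

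\end{document}
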